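\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rational solutions of Schubert problems]
{Galois Groups and Rational Solutions of Schubert Problems on Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Galois group over $\QQ$ of any Schubert problem on a flag
manifold of $GL_n$ equals its complex monodromy group.
It follows that for all but finitely many primes $p$ there are flags over
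$\FF_p$, and over $\QQ_p$, for which all solutions are rational.
One choice of flags serves for all Schubert problems of a given size at once.
At almost every prime, this extends to flag manifolds a theorem of Vakil for
Grassmannians.
Over $\RR$ we determine which residues modulo four the number of real
solutions can have.
The proofs combine Minkowski's theorem on unramified number fields with the
geometry of Lusztig's nilpotent variety.
\end{abstract}

\maketitle

\section{Introduction}

The structure constants in the cohomology of the flag manifold count the flags
having prescribed positions with respect to general fixed flags.
Sottile's Pieri formula~\cite{Sottile_Pieri} was proved by describing the
relevant intersections explicitly.
In that case there is at most one solution, and it is defined over any field
over which the fixed flags are.
Positive formulas for all of the constants were recently given by Spink and
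Tewari~\cite{ST}, Lam~\cite{Lam}, and Hodges and Yin~\cite{HY}.
These tell us how many solutions a Schubert problem has.
We are concerned with the fields over which the solutions may be found.

Given a field $k$, can the fixed flags be chosen so that all solutions are
defined over $k$?
For $k=\RR$ this question was studied by
Sottile~\cite{Sottile_unreal,Sottile_ERAG}.
Vakil~\cite{Vakil} showed that on Grassmannians the answer is yes for $\RR$,
for $\QQ_p$, and for large finite fields.
His proof uses the geometric Littlewood-Richardson rule for Grassmannians and
does not apply to flag manifolds.

For other enumerative problems the answer may be no, for infinitely many
primes.
The nine flexes of a smooth plane cubic are never all defined over $\RR$, or
over $\FF_p$ or $\QQ_p$ when $p\equiv 2\bmod 3$.
The reason is that the Galois group of the flexes over $\QQ$ is larger than
their Galois group over $\CC$, which is their monodromy group~\cite{Harris}.

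A Schubert problem $\bw$ likewise has two Galois groups,
$\Gal_\bw(\CC)\subset\Gal_\bw(\QQ)$.
Arguments by degeneration or monodromy~\cite{Vakil,BV} concern the smaller
one, while the Frobenius elements computed in~\cite{MSW} lie a priori only in
the larger.
The question of whether they agree arises in~\cite{MSW}.
Our main result is that they always do.
\medskip

\noindent{\bf Theorem~\ref{thm:main}.}
{\em Let $n,m$ be positive integers.
\begin{enumerate}
\item[I.] For every Schubert problem $\bw$ with $m$ conditions on a manifold
of flags in $n$-space, $\Gal_\bw(\QQ)=\Gal_\bw(\CC)$.
\item[II.] There is a number $p_0=p_0(n,m)$ with the following property.
Let $p\geq p_0$ be prime, and let $k$ be $\QQ_p$ or a finite field of
characteristic $p$.
Then there are $m$ flags defined over $k$ for which every such Schubert problem
is transverse and has all of its solutions defined over $k$.
\end{enumerate}}
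\medskip

By part I, the Galois group of any transverse instance, over any field, is a
subgroup of the complex monodromy group (Corollary~\ref{cor:subgroup}).
Over the real numbers we obtain the following.
\medskip

\noindent{\bf Theorem~\ref{thm:real}.}
{\em Let $\bw$ be a Schubert problem with $d>0$ solutions.
If $\Gal_\bw(\CC)$ consists of even permutations, then the number of real
solutions of every transverse real instance is congruent to $d$ modulo $4$.
Otherwise, both residues $d$ and $d-2$ occur.}
\medskip

These results fall short of the full analog of Vakil's theorem.
We do not decide whether all solutions can be real, and part II says nothing
about primes below $p_0$.
For $\RR$ we show only that neither the obstruction seen in the flexes nor the
sign of the discriminant prevents all solutions from being real.

The proof of Theorem~\ref{thm:main} applies Minkowski's theorem that $\QQ$ has
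no unramified extensions.
For this it is essential that general Schubert varieties meet transversally in
every characteristic, including 2 and 3.
That was conjectured by Sottile and proved by Hodges and
Yin~\cite[Theorem~1.3]{HY}.
We derive the case we need from the dimension of Lusztig's nilpotent
variety~\cite{Lusztig}, since the same argument also supplies the rational
points on the branch locus that are needed for Theorem~\ref{thm:real}.

Section 2 describes Schubert problems over the integers and Section 3 their
Galois groups.
Section 4 derives the theorems from one geometric lemma, whose proof occupies
Section 5.
Section 6 has two examples.

\section{Schubert Problems}

Let $\Fl$ be the scheme of complete flags in $n$-space.
It is smooth and projective over $\ZZ$, of relative dimension
$N=\binom{n}{2}$.
For $w\in S_n$ set
$$
r_w(a,b)\ =\ \#\{j\leq a \mid w(j)\geq n+1-b\}.
$$
Given a flag $F$ over a field, the {\em Schubert variety} $X_wF$ consists of
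the flags $E$ with $\dim E_a\cap F_b\geq r_w(a,b)$ for all $a,b$.
The {\em Schubert cell} $X^\circ_wF$ is the open subset where equality holds
throughout.
It is an affine space of codimension $\ell(w)$, and its complement in $X_wF$
is a union of cells of larger codimension.

A {\em Schubert problem} is a list $\bw=(w_1,\ldots,w_m)$ of permutations with
$\sum_i\ell(w_i)=N$.
An {\em instance} is a point $F=(F^1,\ldots,F^m)$ of $Y=\Fl^m$ with values in
a field.
Its {\em solutions} are the points of $\bigcap_i X_{w_i}F^i$ over the
algebraic closure.

This includes problems on manifolds of partial flags.
Such a problem is indexed by minimal coset representatives.
Replacing the first of them by the maximal representative of its coset
refines each solution to a complete flag, in a unique and rational way, by
means of $F^1$.

Let $Z\subset \Fl\times Y$ be the reduced closed subscheme on which
$E\in X_{w_i}F^i$ for every $i$, and let $Z^\circ\subset Z$ be the open subset
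on which $E\in X^\circ_{w_i}F^i$ for every $i$.
The projection $Z^\circ\to\Fl$ is a bundle of affine spaces of dimension
$(m-1)N$.
Thus $Z^\circ$ and $Y$ are both smooth over $\ZZ$ of relative dimension $mN$,
with geometrically irreducible fibres.
Over any field, $Z-Z^\circ$ has dimension less than $mN$.

Let $\pi\colon Z\to Y$ be the projection, which is proper.
An instance is {\em transverse} if all points above it lie in $Z^\circ$ and
$\pi$ is \'etale at them.
That is, the solutions lie in the Schubert cells, and the cells meet
transversally there.
As $\pi$ is proper, the transverse instances form an open subscheme
$U_\bw\subset Y$, over which $\pi$ is finite and \'etale.
By Kleiman's theorem~\cite{Kleiman}, $U_\bw$ has complex points, and the degree
$d$ of this cover is the coefficient of the class of a point in
$\mathfrak{S}_{w_1}\cdots\mathfrak{S}_{w_m}$.

\section{Galois Groups}

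Let $K=\QQ(Y)$, a field of rational functions over $\QQ$.
The generic instance of $\bw$ is defined over $K$.
The group $\Gal_\bw(\QQ)\subset S_d$ is the Galois group over $K$ of the field
generated by the coordinates of its $d$ solutions.
Replacing $K$ by $\CC(Y)$ defines the subgroup $\Gal_\bw(\CC)$.
This is the monodromy group of $\pi$ over $U_\bw(\CC)$~\cite{Harris}.

We treat several problems together.
Let $\cS$ be a nonempty set of Schubert problems with the same $n$ and $m$, and
put $U=\bigcap_{\bw\in\cS}U_\bw$.
Let $L$ be the field generated over $K$ by the solutions of the generic
instances of all $\bw\in\cS$, and put $\Gamma=\Gal(L/K)$.
Since $U$ is normal and connected and each of our covers is finite and \'etale
over $U$, the normalization
$$
T\ \longrightarrow\ U
$$
of $U$ in $L$ is a connected finite \'etale Galois cover with group $\Gamma$.
In particular, $T$ is smooth over $\ZZ$.
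Each of the covers $\pi$ becomes trivial when pulled back to $T$.

Suppose $F\in U(k)$ for a field $k$.
The fibre $T_F$ is a $\Gamma$-torsor over $k$.
It determines a homomorphism
\begin{equation}\label{eq:hom}
\Gal(k^{\mathrm{sep}}/k)\ \longrightarrow\ \Gamma,
\end{equation}
unique up to conjugacy, through which the Galois group of $k$ acts on the
solutions of the problems in $\cS$.
The group $\Gamma$ acts faithfully on these solutions.
They are therefore all defined over $k$ exactly when $T_F$ has a $k$-point, and
then $T_F$ has $|\Gamma|$ such points.
In this case we say that $F$ {\em splits} $\cS$.

Let $k_0$ be the algebraic closure of $\QQ$ in $L$, the {\em field of
constants}.
It is a finite Galois extension of $\QQ$.
If $k_0=\QQ$, then $L\otimes_\QQ\CC$ is a domain.
In that case $T_\QQ$ is geometrically irreducible, and $\Gamma$ is unchanged
when $K$ is replaced by $\CC(Y)$.

\section{Rational Solutions on Flag Manifolds}

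We use two geometric facts, which are proved in Section 5.
The first is a case of the theorem of Hodges and Yin~\cite{HY}.

\begin{lemma}\label{lemma:geometry}
Let $\bw$ be a Schubert problem.
\begin{enumerate}
\item Over every algebraically closed field, $\bw$ has a transverse instance.
\item Let $D\subset Y_\CC$ be an irreducible hypersurface such that a small
loop around a general point of $D$ permutes the solutions nontrivially.
Then the points of $Y(\QQ)$ lying in $D$ are Zariski dense in $D$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemma:constants}
For every set $\cS$ of Schubert problems, the field of constants is $\QQ$.
\end{lemma}

\begin{proof}
Let $p$ be any prime.
By Lemma~\ref{lemma:geometry}(1), each $U_\bw$ meets the fibre of $Y$ over $p$.
That fibre is irreducible and $\cS$ is finite, so $U$ meets it too.
Hence the fibre of $T$ over $p$ is nonempty.

Let $t$ be the generic point of one of its components.
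As $T$ is smooth over $\ZZ$, the local ring of $T$ at $t$ is a discrete
valuation ring with uniformizer $p$.
This gives a valuation $\nu\colon L^\times\to\ZZ$ with $\nu(p)=1$.
Its restriction to $k_0$ defines a prime of $k_0$ above $p$ whose ramification
index is $1$.
Since $k_0$ is Galois over $\QQ$, all primes above $p$ have ramification index
$1$.

Thus no prime ramifies in $k_0$.
By Minkowski's theorem~\cite[Chapter III, \S2]{Neukirch}, the only such number
field is $\QQ$.
\end{proof}

We now prove the main result.

\begin{thm}\label{thm:main}
Let $n,m$ be positive integers.
\begin{enumerate}
\item[I.] For every Schubert problem $\bw\in (S_n)^m$, we have
$\Gal_\bw(\QQ)=\Gal_\bw(\CC)$.
\item[II.] There is a number $p_0=p_0(n,m)$ such that if $p\geq p_0$ is prime
and $k$ is $\QQ_p$ or a finite field of characteristic $p$, then some
$F\in Y(k)$ is transverse for every Schubert problem in $(S_n)^m$, with all
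solutions defined over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part I is Lemma~\ref{lemma:constants} for $\cS=\{\bw\}$.

For part II, first let $\cS$ be arbitrary.
By Lemma~\ref{lemma:constants}, the generic fibre of $T$ over $\ZZ$ is
geometrically irreducible.
So is the fibre over $p$, for all but finitely many
$p$~\cite[9.7.7]{EGA}.
For powers $q$ of these primes, the Lang-Weil estimate~\cite{LW} gives
\begin{equation}\label{eq:LW}
\bigl|\,\#T(\FF_q)-q^{mN}\bigr|\ \leq\ C\,q^{mN-1/2}.
\end{equation}
The constant $C$ does not depend on $p$ or $q$, as $T$ is a single scheme of
finite type over $\ZZ$.
Hence there is a $p_0$ such that $T(\FF_q)$ is nonempty whenever $q$ is a power
of a prime $p\geq p_0$.

Since $T$ is smooth over $\ZZ$, Hensel's lemma lifts a point of $T(\FF_p)$ to
$T(\ZZ_p)$.
So $T(k)$ is nonempty for each field $k$ in the statement, and the image in
$U(k)$ of any of its points splits $\cS$.
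Take $\cS$ to be the set of all Schubert problems in $(S_n)^m$.
\end{proof}

Applying part I to the homomorphism~\eqref{eq:hom} gives a statement with no
restriction on the characteristic.

\begin{cor}\label{cor:subgroup}
Let $F$ be a transverse instance of $\bw$ over any field $k$.
For a suitable numbering of its solutions, the Galois group of $k$ permutes
them through a subgroup of the complex monodromy group $\Gal_\bw(\CC)$.
\end{cor}

In particular, the cycle type of Frobenius on a transverse instance over any
finite field is the cycle type of the monodromy along some loop in
$U_\bw(\CC)$.

A split instance over $\FF_q$ has $|\Gamma|$ points of $T(\FF_q)$ above it, and
any other instance has none.
Thus~\eqref{eq:LW} with $\cS=\{\bw\}$ also counts split instances.

\begin{cor}
For $q$ a power of a sufficiently large prime, the proportion of instances of
$\bw$ over $\FF_q$ that are transverse with all solutions defined over $\FF_q$
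is
$$
\frac{1}{|\Gal_\bw(\CC)|}\ +\ O(q^{-1/2}),
$$
where the implied constant depends only on $\bw$.
\end{cor}

We turn to the real numbers.
Congruences modulo four for special real instances, having an additional
symmetry, were found by Hein, Sottile, and Zelenko~\cite{HSZ}.
When the flags are unrestricted, the monodromy group decides whether there is
such a congruence.

\begin{thm}\label{thm:real}
Let $\bw$ be a Schubert problem with $d>0$ solutions.
If $\Gal_\bw(\CC)$ consists of even permutations, then the number of real
solutions of every transverse real instance is congruent to $d$ modulo $4$.
Otherwise, both residues $d$ and $d-2$ occur.
\end{thm}

\begin{proof}
If a transverse real instance has $d-2s$ real solutions, then complex
conjugation acts on its solutions as a product of $s$ transpositions.
In the first case, Corollary~\ref{cor:subgroup} shows that $s$ is even.

Now suppose that $\Gal_\bw(\CC)$ contains an odd permutation.
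Choose coordinates $t=(t_1,\ldots,t_{mN})$ on an affine cell of $Y$, so that
$K=\QQ(t)$.
Let $P$ be the minimal polynomial over $K$ of a primitive element of the
function field of $Z^\circ$.
Write its discriminant as $fg^2$, with $g\in K$ and $f\in\QQ[t]$ squarefree.
Outside a proper Zariski closed set, a real point $t$ is a transverse instance,
and its solutions correspond to the roots of $P$ at $t$, compatibly with complex
conjugation.
At such a point the sign of $f(t)$ is $(-1)^s$.

Since $\Gal_\bw(\CC)$ is not contained in the alternating group, $f$ is not a
square in $\CC(t)$, and so is not constant.
Let $D$ be the closure in $Y_\CC$ of an irreducible component of $\{f=0\}$.
A small loop around a general point of $D$ changes the sign of $\sqrt f$, so it
permutes the solutions nontrivially.
By Lemma~\ref{lemma:geometry}(2), rational points are dense in $D$.
As $f$ is squarefree, there is a real point at which $f=0$ and $df\neq0$.
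Near this point $f$ takes both signs on open subsets of $\RR^{mN}$.
Thus $s$ takes both parities.
\end{proof}

\section{Geometry of Critical Points}

We deduce Lemma~\ref{lemma:geometry} by studying the covectors on $Y$ that
annihilate the image of the differential of $\pi$.
It is convenient to replace each flag by a chain of linear maps.

Let $Q$ be the directed tree with a central vertex and $m$ arms.
The $i$th arm has vertices $(i,1),\ldots,(i,n-1)$ and arrows
$(i,b)\to(i,b+1)$, where $(i,n)$ denotes the central vertex.
Write $t(e)$ and $h(e)$ for the tail and head of an arrow $e$.
Fix an algebraically closed field $k$.
For a vector $\bd=(d_v)$ of nonnegative integers indexed by the vertices, put
$V_v=k^{d_v}$ and
$$
R_\bd\ =\ \bigoplus_e \Hom(V_{t(e)},V_{h(e)}).
$$
The pairing $\sum_e\tr(y_ex_e)$ identifies a covector $y$ on $R_\bd$ with a
collection of maps $y_e\colon V_{h(e)}\to V_{t(e)}$.
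The group $H=\prod_v GL(V_v)$ acts on $R_\bd$; let $\mathfrak h$ be its Lie
algebra.
A covector $y$ annihilates $\mathfrak h\cdot x$ if and only if
\begin{equation}\label{eq:moment}
\sum_{h(e)=v}x_ey_e\ -\ \sum_{t(e)=v}y_ex_e\ =\ 0
\qquad\mbox{for every vertex $v$.}
\end{equation}

Call $(x,y)$ {\em nilpotent} if every sufficiently long composition of the maps
$x_e$ and $y_e$ is zero.
It is enough to test compositions of length $\sum_v d_v$.
{\em Lusztig's nilpotent variety} $\Lambda_\bd$ is the closed set of nilpotent
pairs satisfying~\eqref{eq:moment}.
Part (1) of the next lemma, and the induction which proves it, are due to
Lusztig~\cite[\S12]{Lusztig}; see also~\cite{KS}.
We give the argument to show that it holds in every characteristic and that it
also yields part (2).

\begin{lemma}\label{lemma:nilpotent}
For every $\bd$,
\begin{enumerate}
\item $\dim\Lambda_\bd\leq\dim R_\bd$;
\item when $k=\CC$, the points with rational coordinates are Zariski dense in
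$\Lambda_\bd$, and hence in each of its irreducible components.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\sum_v d_v$, the case $\bd=0$ being trivial.
For a vertex $v$, let $M_v$ be the direct sum of the spaces at its neighbors.
The maps $x_e$ and $y_e$ that end at $v$ form a map $\alpha_v\colon M_v\to V_v$.
The maps $y_e$ and $-x_e$ that begin at $v$ form a map
$\beta_v\colon V_v\to M_v$.
Equation~\eqref{eq:moment} at $v$ says that $\alpha_v\beta_v=0$.

If every $\alpha_v$ were surjective, each $V_v$ would be spanned by the images
of arbitrarily long compositions, and so would be zero.
Thus for $\bd\neq0$ the variety $\Lambda_\bd$ is the union of the finitely many
sets
$$
\Lambda^{v,s}\ =\ \{(x,y)\in\Lambda_\bd \mid
\mbox{the image of $\alpha_v$ has codimension $s$}\},\qquad s\geq1 .
$$
It suffices to prove the dimension bound and the density for each of these.

Fix $v$ and $s$, and put $c=d_v-s$ and $\mu=\dim M_v$.
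Let $\bd'$ be obtained from $\bd$ by replacing $d_v$ with $c$.
Let $\Lambda'\subset\Lambda_{\bd'}$ be the open subset where $\alpha_v$ is
surjective.
Write $V_v=k^c\oplus k^s$, and let $B\subset\Lambda^{v,s}$ be the locus where
the image of $\alpha_v$ is $k^c$.
Restriction to $k^c$ defines a map $B\to\Lambda'$.

A point of the fibre is given by the restriction of $\beta_v$ to $k^s$.
Equation~\eqref{eq:moment} at $v$ requires it to take values in $\ker\alpha_v$.
The equations at the other vertices involve $\beta_v$ only on the image of
$\alpha_v$, so they impose nothing more.
Nilpotence imposes nothing more either, since no map has a component in $k^s$.
Hence $B$ is the vector bundle over $\Lambda'$ with fibre
$\Hom(k^s,\ker\alpha_v)$, of rank $s(\mu-c)$.

We have $\Lambda^{v,s}=GL(V_v)\cdot B$, and the image of $\alpha_v$ varies in a
Grassmannian of dimension $sc$.
By induction,
$$
\dim\Lambda^{v,s}\ \leq\ sc+\dim R_{\bd'}+s(\mu-c)\ =\ \dim R_{\bd'}+s\mu
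\ =\ \dim R_\bd .
$$

Now let $k=\CC$.
Rational points are dense in $\Lambda'$, by induction.
Over a rational point, the fibre of $B$ is a vector space defined over $\QQ$.
So rational points are dense in $B$.
They are also dense in $GL(V_v)$, and therefore in $\Lambda^{v,s}$.
\end{proof}

From now on take $d_{(i,b)}=b$, and write $R$ and $\Lambda$ for $R_\bd$ and
$\Lambda_\bd$.
Let $R^\circ\subset R$ be the open set where every $x_e$ is injective.
For $x\in R^\circ$, let $F^i_b$ be the image of $V_{(i,b)}$ in the central
space $k^n$.
This defines a map
$$
\rho\colon R^\circ\ \longrightarrow\ Y_k,
$$
which is a principal bundle for the product of the groups $GL(V_v)$ at the
noncentral vertices.
In particular $\rho$ is smooth and surjective, with irreducible fibres.

A {\em filtration} $\mathcal E$ is a choice of subspaces
$0=V_v^0\subset V_v^1\subset\cdots\subset V_v^n=V_v$ at every vertex, with
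repetitions allowed.
Let $R_{\mathcal E}\subset R$ be the linear subspace of those $x$ with
$x_e(V_{t(e)}^a)\subset V_{h(e)}^a$ for all $e$ and $a$.

\begin{lemma}\label{lemma:covector}
If $x\in R_{\mathcal E}$ and $y$ annihilates
$\mathfrak h\cdot x+R_{\mathcal E}$, then $(x,y)\in\Lambda$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:moment} holds because $y$ annihilates $\mathfrak h\cdot x$.
Computing in bases adapted to $\mathcal E$, we see that $y$ annihilates
$R_{\mathcal E}$ exactly when $y_e(V_{h(e)}^a)\subset V_{t(e)}^{a-1}$ for all
$e$ and $a$.
As the $x_e$ preserve $\mathcal E$, any composition containing $n$ of the maps
$y_e$ is zero.
At most $n-1$ of the maps $x_e$ can be composed consecutively.
So all long compositions are zero.
\end{proof}

The next argument is the one by which Laumon~\cite{Laumon} showed that a
general vector bundle on a curve has no nonzero nilpotent Higgs field.

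\begin{proof}[Proof of Lemma~\ref{lemma:geometry}(1)]
Suppose $\pi$ is not \'etale at $(E,F)\in Z^\circ(k)$.
Since $Z^\circ_k$ and $Y_k$ are smooth of the same dimension, some nonzero
covector $\eta$ at $F$ annihilates the image of $d\pi$.
Choose any $x\in\rho^{-1}(F)$ and put $y=\rho^*\eta$.
This is nonzero, as $\rho$ is smooth.

Let $\mathcal E$ be the filtration which is $E$ at the central vertex, and is
the preimage of $E$ under $x$ at the others.
Then $x\in R_{\mathcal E}$ and
\begin{equation}\label{eq:type}
\dim V^a_{(i,b)}\ =\ r_{w_i}(a,b).
\end{equation}
If $x'\in R_{\mathcal E}\cap R^\circ$, then $(E,\rho(x'))\in Z$, and this point
lies in $Z^\circ$ for $x'$ near $x$.
So near $x$ the restriction of $\rho$ to $R_{\mathcal E}$ factors through
$\pi$, and $y$ annihilates $R_{\mathcal E}$.
Similarly, if $h_0$ denotes the central component of $h\in H$, then
$h\mapsto\rho(hx)$ factors as $h\mapsto(h_0E,h_0F)\mapsto h_0F$.
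So $y$ annihilates $\mathfrak h\cdot x$.
By Lemma~\ref{lemma:covector}, $\Lambda$ contains the line $\{x\}\times ky$.

If the critical values of $\pi$ on $Z^\circ_k$ were dense in $Y_k$, there would
be such a line over every $x$ in a dense open subset of $R$.
Then $\dim\Lambda>\dim R$, contrary to Lemma~\ref{lemma:nilpotent}(1).
The image of $Z-Z^\circ$ is not dense in $Y_k$ either, by dimension.
Any instance outside these two constructible sets is transverse.
\end{proof}

For the second part we must allow for solutions that leave the Schubert cells
as the flags approach $D$.
We therefore use a smooth model of $Z$.

\begin{proof}[Proof of Lemma~\ref{lemma:geometry}(2)]
Let $k=\CC$.
Let $\widetilde Z$ be the set of pairs $(\mathcal E,x)$, where $\mathcal E$ is
a filtration with the dimensions~\eqref{eq:type} and $x\in R_{\mathcal E}$.
These filtrations form a product of partial flag manifolds, on which $H$ acts
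transitively, and $\widetilde Z$ is a homogeneous vector bundle over that
product.
Thus $\widetilde Z$ is smooth, and the projection
$\widetilde\pi\colon\widetilde Z\to R$ is proper.
The image of its differential at $(\mathcal E,x)$ is
$\mathfrak h\cdot x+R_{\mathcal E}$.

Suppose $(\mathcal E,x)\in\widetilde Z$ with $x\in R^\circ$ and $F=\rho(x)$
transverse.
The central flag $E$ of $\mathcal E$ is then a solution, as $x$ embeds
$V^a_{(i,b)}$ in $E_a\cap F^i_b$.
Since $E$ lies in the Schubert cells, this embedding is an isomorphism, so $E$
determines $\mathcal E$.
Conversely, every solution gives such a filtration.
Hence over $\rho^{-1}(U_\bw)$ the map $\widetilde\pi$ is the pullback of the
cover by solutions.

Let $\widetilde D=\rho^{-1}(D)$, an irreducible hypersurface in $R^\circ$.
Suppose $\widetilde\pi$ had no critical point over a general point of
$\widetilde D$.
Being proper, it would be a covering map near that point, and a small loop
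around $D$ would have trivial monodromy.
This is excluded by hypothesis.
So some irreducible subvariety $C$ of the critical locus of $\widetilde\pi$
maps dominantly to $\widetilde D$.

By generic smoothness, at a general point $(\mathcal E,x)$ of $C$ the image of
$d\widetilde\pi$ contains the hyperplane $T_x\widetilde D$.
As the point is critical,
$$
T_x\widetilde D\ =\ \mathfrak h\cdot x+R_{\mathcal E}.
$$
By Lemma~\ref{lemma:covector}, the conormal bundle of a dense open subset of
$\widetilde D$ is contained in $\Lambda$.
This bundle is irreducible of dimension $\dim R$.
By Lemma~\ref{lemma:nilpotent}(1) its closure is a component of $\Lambda$, and
by Lemma~\ref{lemma:nilpotent}(2) its rational points are dense in it.
Their images are dense in $\widetilde D$.
Since $\rho$ is defined over $\QQ$, rational points are dense in $D$.
\end{proof}

\section{Examples}

The first example illustrates Lemma~\ref{lemma:geometry}.
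The second shows that one bad prime is enough to spoil
Theorem~\ref{thm:main}.

\begin{enumerate}
\item[I.]
Let $r\geq 2$, and consider the $2$-planes in $k^r\oplus k^r$ that meet four
general $r$-planes nontrivially.
We may take the four to be $k^r\oplus0$, $0\oplus k^r$, the diagonal, and the
graph of a matrix $A$.
A $2$-plane meeting the first three has the form
$\langle v\rangle\oplus\langle v\rangle$.
It meets the fourth when $v$ is an eigenvector of $A$.
There are $r$ solutions, and they are distinct for general $A$ in every
characteristic.

The branch locus consists of the matrices with a repeated eigenvalue.
At a general such matrix, let $v$ and $u^{t}$ be the right and left
eigenvectors for that eigenvalue.
The conormal line is spanned by $vu^{t}$, which commutes with $A$ and is
nilpotent because $u^{t}v=0$.
For $r=2$ the branch locus is the quadric
$$
(a_{11}-a_{22})^2+4a_{12}a_{21}\ =\ 0 .
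$$
Its rational points are dense, and its equation takes both signs.

\item[II.]
Suppose a smooth plane cubic has nine distinct flexes, all defined over $k$.
Choosing one as the origin identifies them with the $3$-torsion points of an
elliptic curve.
The Weil pairing then shows that $k$ contains a primitive cube root of unity.
So the field of constants for this problem contains $\QQ(\sqrt{-3})$, which is
ramified at $3$ and at no other prime.
The proof of Lemma~\ref{lemma:constants} fails at this prime because a general
cubic in characteristic $3$ has only three flexes.
\end{enumerate}

\end{document}
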